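# EXACT MULTIFRACTAL MOMENTS NEAR RANDOM WALK STARS IN THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of a Laplacian field near the core of an absorbing star of $k$ random walks scale with exponents $\lambda_k(n)$. We determine their many-arm limit directly in three dimensions, without an $\varepsilon$-expansion. There is a constant $\sigma\in(0,\infty)$ such that $\lambda_k(n)/k\to\frac12(\sqrt{1+4\sigma n}-1)$ for $-1/(4\sigma)<n\le0$, while the limit vanishes for $n\ge0$. This gives the limiting multifractal spectrum in closed form. For every $k$, including the linear chain, the right wing of the spectrum is unbounded and has asymptotic slope $-1/(4\sigma)$. The constant $\sigma$ is the decay rate of a Laplacian field among Brownian interlacements.

## 1 Introduction

A diffusing field absorbed by a fractal is distributed very unevenly near it. Its moments scale with a nonlinear spectrum of exponents, whose Legendre transform is the spectral function $f(\alpha)$ [1]. Cates and Witten [2] studied polymer absorbers to second order in $\varepsilon=4-d$ and discussed the extreme moments by approximate arguments. Von Ferber and Holovatch [3] identified the exponents with dimensions of composite operators and reached third order. Their resummation is reliable only near the maximum of $f$. They left open the asymmetry of $f$ and the envelope of the spectra of stars with many arms. Their later resummations for stars [4] suggested a limiting curve, and the series were then extended to fourth order [5].

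For random walk absorbers the exponents are the Brownian intersection exponents. In $d=2$ they are known exactly [6,7]. In $d=3$ the only known nontrivial exact value is $\lambda_2(1)=\lambda_1(2)=1$. For $n>0$ the exponents are strictly concave [8] and analytic [9], and simulations cover $k\le3$, $1/4\le n\le3$ [10].

Here we answer the two questions of [3] for random walk absorbers in $d=3$. The mechanism can be described heuristically as follows. Many arms look locally like Brownian interlacements [11]. In three dimensions the field decays in this medium at a rate proportional to its density. The logarithm of the field then becomes additive over the arms, each arm $W$ contributing $-\frac\sigma2\int dt/|W_t|^2$. Negative moments thus reduce to one particle in an attractive inverse-square potential, and they diverge beyond the Hardy coupling.

The proof uses several known ideas. The decay rate is an analogue of Sznitman's Lyapunov exponent for Poissonian obstacles [12]. Decoupling by excursions and tilting of paths come from work on disconnection by interlacements [13,14]. The tree argument in Lemma 7 adapts Ráth's method [15], which has also been used for Brownian interlacements; see [16] for this and for related first passage results.

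In section 2 we define the model and state the result. Section 3 introduces interlacements and decoupling. The decay rate is constructed by renormalization in section 4. Section 5 gives the exponents, section 6 the spectrum, and section 7 our conclusions.

## 2 Laplacian Field and Star Absorber Model

Let $k$ independent Brownian paths in $\mathbb R^3$, the *arms*, start uniformly on the unit sphere. Let $K_R$ be their union, each arm being stopped at radius $R$. The Laplacian field $\rho_R(x)$ is the probability that a Brownian motion from $x$ reaches radius $R$ without meeting $K_R$. We measure it at the microscopic distance 1 from the core:
$$
Z_R=\sup_{|x|=1}\rho_R(x),\qquad
\lambda_k(n)=-\lim_{R\to\infty}\frac{\log\langle Z_R^n\rangle}{\log R},\qquad
\chi_k=\lim_{R\to\infty}\frac{\langle-\log Z_R\rangle}{\log R}.
$$
For $n>0$, $\lambda_k(n)$ is the intersection exponent $\xi_3(k,n)$. The case $k=2$ is $\lambda_{RW}(n)$ of [3]. The number $\chi_k$ is the typical exponent.

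These limits exist, with infinite values allowed. Indeed $Z_{2RR'}\le Z_RZ'$, where $Z'$ is formed from the arms after they reach radius $2R$. Given an arm up to radius $R$, its hitting point at radius $2R$ has density bounded above and below. Hence, for $s>0$,
$$\langle Z_{2RR'}^{-s}\rangle\ge c^k\langle Z_R^{-s}\rangle\langle Z_{R'}^{-s}\rangle,$$
and the reverse inequality, with $C^k$, holds for positive moments. Since the unconditioned hitting points are independent and uniform, $\langle-\log Z_R\rangle$ is superadditive in $\log R$. Fekete's lemma and Jensen's inequality give
$$
-\lambda_k(-s)=\sup_R\frac{\log(c^k\langle Z_R^{-s}\rangle)}{\log 2R},\qquad
\chi_k=\sup_R\frac{\langle-\log Z_R\rangle}{\log R},\qquad
\lambda_k(n)\le n\chi_k. \tag{1}
$$
By Hölder's inequality $\lambda_k$ is concave.

**Theorem.** *Let $\sigma$ be the constant defined in (10) below. Then $0<\sigma<\infty$, and with $n_c=-1/(4\sigma)$ the following hold.*

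*(a) $\chi_k/k\to\sigma$ as $k\to\infty$.*

*(b) The exponents satisfy*
$$
\lim_{k\to\infty}\frac{\lambda_k(n)}k=
\begin{cases}\tfrac12\left(\sqrt{1+4\sigma n}-1\right),& n_c<n\le0,\\ 0,& n\ge0.\end{cases}\tag{2}
$$

*(c) For every $k\ge1$, $\lambda_k(n)$ is finite if $n>n_c$. If $n<n_c$, then $\langle Z_R^n\rangle=\infty$ for all large $R$.*

Below, $C$ and $c$ are positive constants. They may depend on parameters fixed earlier in an argument, but not on $k$, $R$, or the variables $u,L,T$ introduced later. We write $\operatorname{av}$ for a normalized average, $a\wedge b=\min(a,b)$, and $\mathbf e$ for a unit vector.

## 3 Interlacements and Decoupling

Normalize capacity so that a ball of radius $r$ has capacity $r$. The Brownian interlacement $\mathcal I^u$ at level $u$ is a random closed set with
$$P(\mathcal I^u\cap A=\emptyset)=e^{-u\operatorname{cap}A}$$
for compact $A$ [11]. Its trace in a ball of radius $r$ is that of a Poisson number, with mean $ur$, of independent Brownian paths started uniformly on the boundary. Its law is invariant under isometries, and dilation by $1/\ell$ turns $\mathcal I^u$ into $\mathcal I^{u\ell}$. It is mixing under translations, because capacity is asymptotically additive for distant sets.

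For an open set $D$ we use the directed Harnack distance and the quasi-hyperbolic distance,
$$
H_D(x,y)=\sup_h\log\frac{h(y)}{h(x)},\qquad
Q_D(x,y)=\inf_\Gamma\int_\Gamma\frac{|dz|}{\operatorname{dist}(z,D^c)}.
$$
Here $h$ ranges over positive harmonic functions in $D$, and $\Gamma$ over curves from $x$ to $y$ in $D$. Both distances are infinite unless $x,y$ lie in one component of $D$. Both obey the triangle inequality and increase when $D$ shrinks. The gradient bound $|\nabla\log h|\le3/\operatorname{dist}(\cdot,D^c)$ gives $H_D\le3Q_D$.

A *step* is a pair $(x,y)$. Its length is $\ell=|x-y|$, and its *cell* $\mathcal C(x,y)$ is the ball of radius $2\ell$ about its midpoint. Given an absorber $K$, the *costs* $H(x,y)$ and $Q(x,y)$ are the two distances in $\mathcal C(x,y)\setminus K$. The cell of a subsegment lies in the cell of the segment, so the costs are subadditive along lines.

Let $H_u,Q_u$ be the costs of a unit step for $K=\mathcal I^u$. A step of length $\ell$ then has costs distributed as $H_{u\ell},Q_{u\ell}$.

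Fix a large number $M$. For steps $i$ with midpoints $x_i$, lengths $\ell_i$ and cells $\mathcal C_i$, put
$$B_i=B(x_i,M\ell_i),\qquad B_i^*=B(x_i,M^2\ell_i).$$
A finite family of steps is *sparse* if the $B_i^*$ are disjoint.

Suppose $K$ consists of independent Brownian paths that start outside all $B_i^*$. They may run forever or until they leave a ball containing all $B_i^*$. This includes $K=\mathcal I^u$. Let $N_i$ be the total number of excursions from $\partial B_i$ to $\partial B_i^*$. Let $\mathcal S$ be the $\sigma$-field generated by the paths outside these excursions, including their endpoints.

For a unit step, let $\mu$ be the law of the trace in $\overline{\mathcal C}$ of a Brownian path started uniformly on $\partial\mathcal C$ and stopped on $\partial B^*$. Let $\mathcal J^v$ be the union of a Poisson number, with mean $2v$, of independent samples of $\mu$. It can be coupled as a subset of $\mathcal I^v$.

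**Lemma 1.** *For a sparse family, the sets $K\cap\mathcal C_i$ are independent given $\mathcal S$. After rescaling to unit length, $K\cap\mathcal C_i$ is conditionally stochastically dominated by $\mathcal J^{v_i}$, where*
$$v_i=(1+c_0/M)N_i/M$$
*and $c_0$ is an absolute constant.*

*Proof.* Given $\mathcal S$, the excursions are independent Brownian paths conditioned on their exit points. Take $\ell_i=1$ and omit the index. By the Poisson kernel of the ball, a path from $z\in\partial B$ hits $\partial\mathcal C$ before $\partial B^*$ with density $(1+O(1/M))\,2/M$ relative to the uniform law. Therefore
$$
P_z(\text{trace}\in\cdot\,,\ \text{trace}\ne\emptyset)=(1+O(1/M))\frac2M\,\mu(\cdot).\tag{3}
$$

We check that conditioning on the exit point preserves the upper bound in (3). Let $P_w(dz')$ denote the exit law on $\partial B^*$. Decompose the excursion at its first return to $\partial B$ after its last visit to $\overline{\mathcal C}$. This gives, for any set $\mathcal A$ of nonempty traces,
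$$
P_z(\text{trace}\in\mathcal A,\ \text{exit}\in dz')\le
P_z(\text{trace}\in\mathcal A)\,
\frac{\sup_{w\in\partial B}P_w(dz')}{\inf_{w\in\partial B}P_w(\text{no visit to }\overline{\mathcal C})}.
$$
The last fraction equals $(1+O(1/M))P_z(dz')$, as required.

Finally, a random point that is either absent or has law at most $p\mu$, with $p<1$, is dominated by a Poisson process of intensity $-\log(1-p)\,\mu$. Superposing $N$ such processes proves the lemma. ∎

The counts $N_i$ are controlled by superharmonic functions. Put $\phi_i(x)=\min(1,M\ell_i/|x-x_i|)$.

**Lemma 2.** *For a sparse family let $\Phi=\Phi_0+\sum_i\kappa_i\phi_i$, where $\Phi_0\ge0$ is superharmonic. Suppose that $w_i\ge0$ and*
$$(1-1/M)\,\kappa_i\ge w_i\sup_{\partial B_i}\Phi\quad\text{for all }i.\tag{4}$$
*For one path $W$ as above, stopped at its terminal time $\tau<\infty$,*
$$E_x\big[e^{\sum w_iN_i}\Phi(W_\tau)\big]\le\Phi(x).\tag{5}$$
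*For $K=\mathcal I^u$ and $\Phi_0=1$,*
$$\log Ee^{\sum w_iN_i}\le uM\sum\kappa_i\ell_i.\tag{6}$$

*Proof.* During an excursion of type $i$, $\phi_i$ falls from $1$ to $1/M$, and the other terms of $\Phi$ are superharmonic. The mean of $\Phi$ at the end is thus at most $(1-w_i)\le e^{-w_i}$ times its initial value. Between excursions $\Phi(W)$ is a supermartingale. This proves (5).

If $\Phi_0=1$, then $\Phi\ge1$, and we may let $\tau\to\infty$. The mean of $\Phi-1$ on a large sphere of radius $r$ is $M\sum\kappa_i\ell_i/r$. The exponential formula for Poisson processes gives (6). ∎

Choose $\kappa_i=(1+\delta)\theta_i/M$ in (6), with $\theta_i\ge0$. For $0<\delta\le1$ and $M\ge M(\delta)$ we obtain
$$
\sup_x\sum_i\frac{\theta_i\ell_i}{\max(|x-x_i|,M\ell_i)}\le\frac\delta4
\quad\Longrightarrow\quad
\log Ee^{\sum\theta_iv_i}\le(1+\delta)u\sum\theta_i\ell_i.\tag{7}
$$

## 4 Renormalization

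In this section $K$ is an interlacement.

Let $|x-y|=1$. A *graded chain* on a segment or broken line from $x$ to $y$ is a doubly infinite sequence of consecutive steps along it. Each step has length between $\epsilon/2$ and $2\epsilon$ times its distance from $\{x,y\}$, and adjacent lengths differ by at most a factor 2. Here $\epsilon$ is small compared with $M^{-2}$.

A block of at most $Cm$ steps leads from $B(x,2^{-m-1})$ to $B(y,2^{-m-1})$. We call these steps *central*. Let $V_m$ be the event that $K$ avoids $B(x,2^{1-m})\cup B(y,2^{1-m})$. Then $P(V_m^c)\le4u2^{-m}$. On $V_m$, every point within $2^{-m}$ of $x$ or $y$ is at quasi-hyperbolic distance at most 1 from that endpoint.

**Lemma 3.** $EQ_u\le C(1+u)$.

*Proof.* A segment has zero capacity, so $Q_u<\infty$ almost surely. Hence
$$q(T)=\sup_{u\ge0}e^{-u}P(Q_u>T)\to0\quad\text{as }T\to\infty.$$

Join $x$ to $y$ by two graded chains, along two opposite pairs of sides of a square with diagonal $[x,y]$. For small $\epsilon$, any two steps on different chains form a sparse family. By Lemma 1 and by (7) with $\delta=\theta_1=\theta_2=1$, both cost more than $T$ with probability at most
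$$q(T)^2Ee^{v_1+v_2}\le q(T)^2e^u.$$
If $V_m$ occurs and all central steps of one chain cost at most $T\ge1$, then $Q_u\le CmT$. Therefore
$$q(CmT)\le4\cdot2^{-m}+Cm^2q(T)^2.$$

If $q(T)\le2^{-p}$ with $p$ large, the choice $m=\lceil2p\rceil$ gives $q(CpT)\le2^{-3p/2}$. Iterating, $q(T_j)\le2^{-(3/2)^j}$ along a sequence with $T_j\le e^{C(1+j^2)}$. Thus $q$ is integrable and $EQ_1<\infty$. Dividing a unit step into $\lfloor u\rfloor+1$ equal parts completes the proof. ∎

Let $X$ be $H$ or $Q$. Write $S_L(z,z')$ for the sum of the $X$-costs of the $L$ equal steps from $z$ to $z'$.

**Lemma 4.** *Suppose $EX_v\le av+b$ for all $v\ge0$. Given $\delta,r\in(0,1]$, there are $t>0$ and $L_0$ such that, for all $u\ge0$, $L\ge L_0$ and $T\le L^{3/2}$,*
$$
\log E\exp\Big(t\operatorname*{av}_{|z|<r}\big[S_L(z,z+\mathbf e)\wedge T\big]\Big)\le(1+\delta)^3\,t\,(au+bL).
$$

*Proof.* Put $\ell=1/L$ and $Y(y)=X(y,y+\ell\mathbf e)\wedge T$. The average is at most $\int\psi Y\,dy$, where
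$$\psi(y)=|B(0,r)|^{-1}\,\#\{0\le j<L:\ |y-j\ell\mathbf e|<r\}.$$
Fix $M\ge M(\delta)$ and an integer $J>2M^2$. The integral is the mean of $\sum_{y\in\Lambda}(J\ell)^3\psi(y)Y(y)$ over all translates $\Lambda$ of the lattice $J\ell\,\mathbb Z^3$. By Jensen's inequality it suffices to treat each translate. Its steps are sparse.

The weights $\theta_y=t(J\ell)^3\psi(y)$ vanish outside $B(0,2)$. They satisfy $\theta_y\le CtL^{-2}$ and, for large $L$, $\sum\theta_y\le(1+\delta)tL$. Since $\theta_yT\to0$ uniformly, Lemma 1 gives
$$
E\big[e^{\sum\theta_yY(y)}\,\big|\,\mathcal S\big]\le\exp\Big((1+\delta)\sum\theta_y(av_y+b)\Big).
$$
For the weights $(1+\delta)a\theta_y$, the supremum in (7) is at most $Ct$, since it is bounded by a Riemann sum for a Coulomb integral over $B(0,2)$. Take $t$ small and apply (7). ∎

**Lemma 5.** *There are $A,t_0>0$ such that*
$$\log Ee^{\theta Q_u}\le A\theta(1+u)\qquad(0\le\theta\le t_0,\ u\ge0).\tag{8}$$

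*Proof.* By Jensen's inequality, a bound of this form follows from a tail bound $Ce^{Cu-cT}$.

We first treat a cost that ignores exceptional endpoints. For a step $(x,y)$ of length $\ell$, consider the pairs $(z,z')\in B(x,\ell/10)\times B(y,\ell/10)$. Let $\bar Q$ be the infimum of those $T$ for which $Q_{\mathcal C(x,y)\setminus K}(z,z')>T$ on at most a fraction $10^{-3}$ of the pairs. This is an increasing function of $K\cap\mathcal C(x,y)$.

For a unit step, $\bar Q_u>T$ forces the average of $S_L(z,z')\wedge T$ over the pairs to be at least $10^{-3}T$. For each fixed $z'-z$, apply Lemmas 3 and 4 after rescaling. Then average over $z'-z$ by Jensen's inequality. This gives
$$P(\bar Q_u>T)\le\exp\big(C(u+L)-cT\big).$$
Choose $L$ to be a small multiple of $T$. It follows that (8) holds for $\bar Q_u$.

Now take a graded chain $(y_j,y_{j+1})$ on the unit segment $[x,y]$. Let $m_j$ be a median of $Q_{\mathcal C(x,y)\setminus K}(x,\cdot)$ on the ball $B(y_j,\min(\ell_{j-1},\ell_j)/10)$. In two consecutive balls, at least a quarter of the pairs have first value at most $m_j$ and second value at least $m_{j+1}$. The pairs excluded in the definition of $\bar Q_j$ form a fraction at most $64\cdot10^{-3}<1/4$. Hence $m_{j+1}\le m_j+\bar Q_j$, and
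$$Q_u\le2+\sum_{j\ \rm central}\bar Q_j\quad\text{on }V_m.\tag{9}$$

Split the central steps, by their index modulo a large fixed integer, into sparse families. In one family put $\kappa_j=\ell_j^{-1/2}$ and $\Phi_0=1$. On $\partial B_j$ we then have $\Phi\le C\ell_j^{-1/2}$. Indeed, the steps with $\ell_i\ge\ell_j$ contribute a geometric series, and each shorter step contributes at most $C\ell_i^{1/2}/\ell_j$.

So (4) holds for a small constant $w_j=w$, and (6) gives $\log Ee^{w\sum N_j}\le Cu$. Hölder's inequality over the families and Lemma 1 now yield, for a small fixed $t$,
$$\log E\exp\Big(t\sum_{j\ \rm central}\bar Q_j\Big)\le C(m+u).$$
By (9), $P(Q_u>T)\le4u2^{-m}+\exp(C(m+u)-t(T-2))$. Take $m$ to be a small multiple of $T$. ∎

The costs $H(i\mathbf e,j\mathbf e)$ in $\mathcal I^1$ are stationary, subadditive and integrable. Kingman's theorem [17] and mixing show that $H(0,j\mathbf e)/j$ converges to a constant, almost surely and in mean. By scaling and monotonicity in $u$,
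$$
\sigma=\lim_{u\to\infty}\frac{EH_u}{u}<\infty,\qquad \frac{H_u}{u}\to\sigma\ \text{ in probability}.\tag{10}
$$

**Lemma 6.** *For each $\delta>0$ there are $t_\delta,b_\delta>0$ such that*
$$\log Ee^{\theta H_u}\le\theta\big((\sigma+\delta)u+b_\delta\big)\qquad(0\le\theta\le t_\delta,\ u\ge0).$$

*Proof.* Let $\delta$ be small and choose $b\ge1$ with $EH_v\le(\sigma+\delta)v+b$ for all $v$. Put
$$r=\min(\delta/A,1/10),\qquad L=\lceil\delta u/b\rceil,\qquad T=2(\sigma+1)u.$$
With $S_L$ formed from $H$, the triangle inequality gives, for large $u$,
$$
H_u\wedge T\le\operatorname*{av}_{|z|<r}\big[\,3Q(0,z)+S_L(z,z+\mathbf e)\wedge T+3Q(z+\mathbf e,\mathbf e)\,\big].
$$
Apply Lemma 4 to the middle term, and (8) with Jensen's inequality to the other two. We find
$$P\big(H_u>(\sigma+C_1\delta)u\big)\le Ce^{-cu},$$
where $C_1$ depends only on $\sigma$. By the Cauchy–Schwarz inequality and (8),
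$$
Ee^{tH_u}\le e^{t(\sigma+C_1\delta)u}+Ce^{3At(1+u)-cu/2}\le Ce^{t(\sigma+C_1\delta)u}
$$
for a small fixed $t$. Jensen's inequality extends the bound to $\theta\le t$. Rename $\delta$. ∎

**Lemma 7.** $\sigma>0$.

*Proof.* Take $K=\mathcal I^u$ with $u$ large. Call $z\in\mathbb Z^3$ *absorbing* if $\operatorname{cap}(K\cap\bar B(z,2))\ge p$. Brownian paths in $\mathbb R^3$ have positive capacity. We may therefore fix $p>0$ so that a path entering $\bar B(z,1)$ makes $z$ absorbing with probability at least $1/2$. For finite $S\subset\mathbb Z^3$ it follows that
$$
P(\text{no site of }S\text{ is absorbing})\le\exp\Big(-\frac u2\operatorname{cap}\bigcup_{z\in S}\bar B(z,1)\Big).\tag{11}
$$

Define
$$m_j=(j+10)^2,\qquad L_0=P_0=1,\qquad L_{j+1}=m_j(L_j+24),\qquad P_{j+1}=(m_j-10)P_j.$$
The product defining $P_j/L_j$ converges, so $P_j\ge cL_j$. A *$j$-path* is a lattice path with jumps at most 12, stopped when it first reaches distance at least $L_j$ from its start. It is *poor* if it makes fewer than $P_j$ visits to absorbing sites before its last point.

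A $(j+1)$-path contains $m_j$ disjoint $j$-paths. The $i$-th of them, $0\le i<m_j$, begins when the distance from the start first reaches $i(L_j+24)$. If the long path is poor, at least 11 of the short ones are poor. Two of these have indices differing by at least 10, and so lie at mutual distance at least $L_j$.

Iterating, a poor $j$-path from the origin contains a set $S$ of $2^j$ non-absorbing sites, which are the leaves of a binary tree. For each node of level $i$, record the cube of side $L_i$ that contains its starting point. This shows that the number of possible sets $S$ is at most
$$\prod_{i<j}(Cm_i)^{3\cdot2^{j-i}}\le C^{2^j}.$$
Each $z\in S$ satisfies $\sum_{z'\in S\setminus\{z\}}|z-z'|^{-1}\le\sum_i2^i/L_i\le C$. The energy principle then bounds the capacity in (11) below by $c2^j$. For large $u$, the probability that a poor $j$-path starts at the origin is at most $(Ce^{-cu})^{2^j}\to0$.

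Observe an independent Brownian motion after successive displacements of length 10, and record the nearest site. This gives a lattice path with jumps at most 12. At each absorbing site the motion has probability at least $p'>0$ of meeting $K$ before the next observation. Hence, for a set of absorbers $K$ of probability tending to one, it survives to distance $L_j+12$ with probability at most $(1-p')^{P_j}\le e^{-cL_j}$.

Take $|y|=L_j+20$. Let $h(x)$ be the probability of leaving $\mathcal C(0,y)\setminus K$ at a point of $K\cap\bar B(y,2)$. On the event just described, $h(0)\le e^{-cL_j}$. On the other hand, $h(y)$ is at least the probability of meeting $K$ before leaving $B(y,2)$. That variable is positive with positive probability, and its law does not depend on $j$. So $H(0,y)\ge cL_j-C$ with probability bounded away from zero. By (10), $\sigma>0$. ∎

The next lemma shows that $\sigma$ also controls survival uniformly over starting points and directions.

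**Lemma 8.** *For each $\delta>0$ there is $\eta>0$ such that, for $K=\mathcal I^u$ and with probability tending to one as $u\to\infty$,*
$$
\sup_{|z|\le\eta}P_z(\text{reach radius }1\text{ without meeting }K)\le e^{-(\sigma-\delta)u}.
$$
*The same holds for $K=\mathcal J^u$ if $M$ is large enough.*

*Proof.* Rescale to $K=\mathcal I^1$ and radius $L=u$. Put $D=B(0,1.2L)\setminus K$ and take $\eta\le1/50$. Choose an $\eta L$-dense set of points $y_i$ on $\partial B(0,L)$, their number independent of $L$. Since $D\subset\mathcal C(0,y_i)\setminus K$, (10) shows that, with probability tending to one,
$$H_D(0,y_i)\ge(\sigma-\delta)L\quad\text{for all }i.$$

Call $x\in B(0,3\eta L)$ *exceptional* if $Q(0,x)>A'\eta L$. For $y$ with $\big||y|-L\big|<3\eta L$, let $y_i$ be the nearest net point. Call $y$ exceptional if $Q(y,y_i)>A'\eta L$ or $\operatorname{dist}(y,K)<L^{-4}$. With $A'=5A$, (8) shows that the exceptional set has mean volume $O(1/L)$. With probability tending to one, its volume is at most $L^{-1/2}$.

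For non-exceptional $x,y$, the triangle inequality gives $H_D(x,y)\ge(\sigma-\delta-6A'\eta)L$. Let $G$ be the Green function of $D$, extended by zero. If $B(y,2r)\subset D$ and $|x-y|>r$, every positive harmonic function $h$ in $D$ satisfies
$$h(x)\ge c\,h(y)\,P_x(\text{hit }\bar B(y,r)\text{ within }D)\ge c\,r\,h(y)\,G(x,y).$$
Thus, for non-exceptional pairs,
$$G(x,y)\le G_0:=CL^4e^{-(\sigma-\delta-6A'\eta)L}.$$

Off the diagonal, $G$ has the sub-mean value property in each variable. Averaging over unit balls gives
$$
G(x,y)\le G_0+CL^{-1/2}\sup_{|x'-x|\le1,\ |y'-y|\le1}G(x',y').
$$
Start with $|x|\le\eta L$ and $L-1\le|y|\le L$, and iterate $\lfloor\eta L\rfloor$ times. The remainder is superexponentially small, so $G(x,y)\le3G_0$ for all such pairs.

Finally take a smooth function with values in $[0,1]$ and bounded Laplacian, equal to 0 on $B(0,L-1)$ and to 1 outside $B(0,L)$. Dynkin's formula bounds the survival probability from $x$ by
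$$C\int_{L-1\le|y|\le L}G(x,y)\,dy\le CL^2G_0.$$
Choose $\eta$ small and rename $\delta$.

For the last assertion apply Lemma 1 to $\mathcal I^u$ and one unit step centred at the origin. By (7), $v\le(1+2\delta)u$ with probability tending to one. The bound for $\mathcal I^u$ therefore passes to $\mathcal J^{(1+2\delta)u}$. Rename $\delta$ again. ∎

## 5 Scaling Exponents

We return to the star and bound its moments of order $-s<0$ from both sides.

**Upper bound.** Let $0<\beta<1/2$ and $\gamma=\beta(1-\beta)>s\sigma$. We show that
$$\langle Z_R^{-s}\rangle\le C^kR^{k\beta+C}\tag{12}$$
for all $k$ and all large $R$.

Extend the arms backwards to the origin and forwards to radius $2R$. This only lowers the field, which we now denote by $\rho$. Choose $\delta$ and $M$ so that
$$(1-1/M)\gamma>s(\sigma+\delta)(1+c_0/M).\tag{13}$$
Next fix an integer $J$ that is large compared with $M^2$. Finally let $\Delta$ be small and put $\epsilon=\Delta/J$.

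Take a maximal $\Delta$-separated set of unit vectors $\omega$. Let $p_\omega\le C\Delta^2$ be the normalized areas of their Voronoi cells on the sphere. Along each ray use the steps $(y_j,y_{j+1})$ with $y_j=e^{j\epsilon}\omega$, $j\ge0$.

Let $m$ be the first index whose cell is not contained in $B(0,R)$. Then $|y_{m+3}|>R$. We call the steps $m,m+1,m+2$ *terminal*. A Brownian motion follows a curve of quasi-hyperbolic length $l$ with probability at least $e^{-C(1+l)}$, by the usual chain of balls. Hence
$$
-\log\rho(\omega)\le\sum_{j<m}H(y_j,y_{j+1})+C\sum_{j=m}^{m+2}Q(y_j,y_{j+1})+C.
$$
Also
$$Z_R^{-s}\le\prod_\omega\rho(\omega)^{-sp_\omega}.$$

Group the steps by $j$ modulo $J$. Each class is sparse, and its balls $B_i^*$ lie in $\{1/2<|x|<2R\}$. By Hölder's inequality it suffices to treat one class, in which the step $i=(\omega,j)$ has weight $\theta_i=sJp_\omega$.

For small $\Delta$ these weights are small enough for Lemmas 5 and 6. By Lemma 1, the exponential moment of the class is at most
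$$
CR^C\,E\,e^{\sum w_iN_i},\qquad w_i=\frac{\theta_i}{M}(\sigma+\delta)(1+c_0/M),\tag{14}
$$
where $w_i$ is multiplied by a constant for terminal steps. The factor $CR^C$ collects the terms that do not involve the $N_i$. The remaining expectation factorizes over the arms.

To apply Lemma 2, introduce the charge $\nu(dy)=\frac{\gamma}{4\pi}|y|^{-\beta-2}dy$. Its potential is
$$\int\frac{\nu(dy)}{|x-y|}=|x|^{-\beta}.$$
Let $\Omega_i$ be the set of points with direction in the Voronoi cell of $\omega$ and with $j\epsilon\le\log|y|<j\epsilon+\Delta$. These sets are disjoint within a class. Let $\Phi_0$ be the potential of the part of $\nu$ outside them, and put
$$
\kappa_i=\frac{\nu(\Omega_i)}{M\ell_i}=(1+o(1))\frac{\gamma Jp_\omega}{M}|x_i|^{-\beta}\qquad(\Delta\to0).
$$
For terminal steps multiply $\kappa_i$ by the same constant as $w_i$. We claim that
$$\Phi(x)=(1+o(1))|x|^{-\beta}\tag{15}$$
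uniformly in $x$ and $R$.

Indeed, $\Omega_i$ lies within distance $C\Delta|x_i|$ of $x_i$, and $M\ell_i\ge c\Delta|x_i|$. So $\kappa_i\phi_i(x)$ is always at most $C$ times the potential of $\nu|_{\Omega_i}$. For nonterminal regions at distance more than $\eta|x|$ from $x$, the ratio of the two tends to one. The nearer regions contribute $O((\eta+\Delta)^2)|x|^{-\beta}$. The terminal shell contributes $O(\Delta)|x|^{-\beta}$. Letting $\Delta\to0$ and then $\eta\to0$ proves (15).

By (13)–(15), condition (4) holds for small $\Delta$. Apply (5) to each arm, from radius $1/2$ to radius $2R$. Each arm contributes at most $CR^\beta$ to (14), which proves (12).

**Lower bound.** Fix $R$ and $0\le\beta<1/2$, and put $\zeta=1-2\beta$. Under a new law $\tilde P$, give each arm the inward drift $-\beta x/|x|^2$. Up to a stopping time $\tau$, the density of one arm with respect to Wiener measure is
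$$
\Big(\frac{|W_\tau|}{|W_0|}\Big)^{-\beta}\exp\Big(\frac{\beta(1-\beta)}2\int_0^\tau\frac{dt}{|W_t|^2}\Big).\tag{16}
$$

In the clock $\int dt/|W_t|^2$, the process $\log|W|$ is a Brownian motion with drift $\zeta/2$. It needs mean clock time $2\zeta^{-1}\log R$ to reach $\log R$. The relative entropy per arm is therefore $\beta^2\zeta^{-1}\log R$. From the Green function of this one-dimensional motion, the mean occupation density of an arm at $1<|x|<R$ is $g(|x|)/2\pi$, where
$$g(r)=\frac{1-(r/R)^\zeta}{\zeta r}.$$

Fix $\delta$, take $\eta$ and $M$ from Lemma 8, and enlarge $M$ if necessary. Then let $\ell$ be small. Consider a step of length $\ell$ centred at $x$, with $1+\sqrt\ell\le|x|\le R-\sqrt\ell$.

After rescaling by $1/\ell$, the drift in $B^*$ is $O(\ell)$. An excursion therefore spends mean time $(1+o(1))(1-1/M)|B|/(2\pi M\ell)$ in $B$, as a Brownian one does. Comparison with the occupation density shows that one arm makes on average at least $(1-\delta)g(|x|)M\ell$ excursions.

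The integral in (16) is nonnegative, so the density of an excursion is at least $1-O(M^2\ell)$. By (3), given the past, its trace has law at least $(1-\delta)(2/M)\mu$. Each excursion can thus be made to supply an independent sample of $\mu$ with probability $(1-\delta)2/M$, independently of the earlier ones.

Apply the law of large numbers to the number of excursions and to the number of samples. With probability tending to one as $k\to\infty$, the rescaled absorber contains a copy of $\mathcal J^v$ with
$$v=(1-C\delta)\,k\,g(|x|)\,\ell.$$

Now take spheres with radii $r_j$ spaced by $\ell$, and an $\eta\ell$-dense finite set of centres on each. To pass from radius $r_j$ to radius $r_j+\ell$, a particle must leave a ball of radius $\ell$ whose centre is within $\eta\ell$ of its starting point. The number of these balls does not depend on $k$, so Lemma 8 applies to all of them at once. By the strong Markov property, with $\tilde P$-probability tending to one,
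$$-\log Z_R\ge(\sigma-\delta)(1-C\delta)\,k\sum_jg(r_j)\,\ell.$$
Since $-\log Z_R\ge0$ always, letting $\ell\to0$ and then $\delta\to0$ gives
$$
\liminf_{k\to\infty}\frac1k\tilde E[-\log Z_R]\ge\sigma\int_1^Rg(r)\,dr\ge\frac\sigma\zeta\Big(\log R-\frac1\zeta\Big).\tag{17}
$$
Jensen's inequality under $\tilde P$, with the entropy found above, yields
$$
\liminf_{k\to\infty}\frac1k\log\langle Z_R^{-s}\rangle\ge\frac{s\sigma-\beta^2}{1-2\beta}\log R-\frac{s\sigma}{(1-2\beta)^2}.\tag{18}
$$

**Proof of the Theorem.** The bounds $0<\sigma<\infty$ are (10) and Lemma 7.

Suppose $0<s<1/(4\sigma)$, and let
$$\beta_s=\tfrac12\big(1-\sqrt{1-4\sigma s}\big),\qquad\text{so that}\quad\beta_s(1-\beta_s)=s\sigma.$$
Letting $\beta\downarrow\beta_s$ in (12) shows that $\lambda_k(-s)$ is finite and that $\limsup_k(-\lambda_k(-s)/k)\le\beta_s$. At $\beta=\beta_s$, the coefficient of $\log R$ in (18) equals $\beta_s$. Insert (18) in (1) and let $R\to\infty$. This gives the matching lower limit and proves (2) for $n<0$.

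For $n\ge0$ we use the standard cone estimate [18]. A Brownian path stays in a circular cone up to radius $R$ with probability at least $cR^{-p}$, where $p(p+1)$ is the first Dirichlet eigenvalue of the cone's cross-section. For the complement of a thin cone, $p$ is as small as we please. Keep the arms outside a thin cone and the particle inside it. Then $0\le\lambda_k(n)\le k\epsilon+nC(\epsilon)$ for every $\epsilon>0$. This completes (b) and the first half of (c).

For (a), combine (17) at $\beta=0$ with (1) to get $\liminf\chi_k/k\ge\sigma$. Conversely $\chi_k\le-\lambda_k(-s)/s$ by (1), and $\beta_s/s\to\sigma$ as $s\to0$.

Finally let $s>1/(4\sigma)$. From radius $R\ge2$, a Brownian path returns to the unit sphere before reaching radius $2R$ with density at least $c/R$ relative to the uniform law. By returning $k-1$ times, one arm can imitate $k$ arms. Hence
$$\langle Z_{2R}^{-s}\rangle_{\text{one arm}}\ge(c/R)^{k-1}\langle Z_R^{-s}\rangle_{k\text{ arms}}.$$
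Choose $\beta$ so close to $1/2$ that the coefficient of $\log R$ in (18) exceeds 2. For large fixed $R$, the right side tends to infinity with $k$. So the one-arm moment is infinite. Adding arms or increasing $R$ only increases it. ∎

The bounds (12) and (18) do not depend on the details of the definition. They also hold if the arms start at the origin, or if $Z_R$ is the mean of the field over the unit sphere. Both changes lower $Z_R$, so (18) persists. The proof of (12) already uses arms from the origin. For the mean, apply Jensen's inequality and average that proof over rotations of the directions $\omega$.

## 6 Multifractal Spectrum

With the normalization of the series in [3], the spectral function is
$$
f_k(\alpha)=2+\varphi_k\big(\alpha-2+\lambda_k(1)\big),\qquad
\varphi_k(a)=\inf_n\big[an-\lambda_k(n)\big].
$$
By (1), $\varphi_k$ attains its maximum 0 at $a=\chi_k$.

**Corollary.** *For every $a>0$,*
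$$
\lim_{k\to\infty}\frac{f_k(ka)}k=F(a)=
\begin{cases}0,&a\le\sigma,\\[1mm] -\dfrac{(a-\sigma)^2}{4\sigma a},&a\ge\sigma.\end{cases}\tag{19}
$$
*For every fixed $k\ge1$, $f_k(\alpha)$ is finite for all large $\alpha$, and*
$$\lim_{\alpha\to\infty}\frac{f_k(\alpha)}\alpha=-\frac1{4\sigma}.\tag{20}$$

*Proof.* The convex functions $n\mapsto an-\lambda_k(n)/k$ converge on $(n_c,\infty)$ by (2). Their limit has a unique minimum inside this interval. It lies at $n=0$ if $a\le\sigma$, and at $\sqrt{1+4\sigma n}=\sigma/a$ otherwise. Its value is $F(a)$.

By convexity the minima converge, so $\varphi_k(ka)/k\to F(a)$. By concavity in $a$ the convergence is locally uniform. Since $\lambda_k(1)=o(k)$, (19) follows.

For (20), each $n\in(n_c,0)$ gives $\varphi_k(a)\le an-\lambda_k(n)$. Conversely, let $a\ge\chi_k$. The quantity $an-\lambda_k(n)$ is nonnegative for $n\ge0$ by (1). It is at least $an_c$ for $n_c\le n\le0$, and it is infinite for $n<n_c$. Hence $\varphi_k(a)\ge an_c$. ∎

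We can now compare with the resummed series.

First, the spectrum of the linear chain, $k=2$, has no finite $\alpha_{\max}$. Its right wing has a finite asymptotic slope. The near symmetry of the Padé curves in [3], which the authors suspected to be an artifact, therefore cannot continue into the wings.

Second, a nontrivial limit for many arms appears only after both axes are divided by $k$. If the maxima are merely aligned, as in [4], the envelope is a horizontal line. Indeed, for fixed $x$, small $\eta$ and large $k$, concavity gives
$$
0\ge\varphi_k(\chi_k+x)\ge\frac{|x|}{\eta k}\,\varphi_k(\chi_k\pm\eta k),
$$
where the sign is that of $x$. The right side tends to $|x|F(\sigma\pm\eta)/\eta\ge-|x|\eta/(4\sigma^2)$, and $\eta$ is arbitrary.

Third, the maximum of the spectrum and its far wing are tied by an identity without free constants:
$$
\Big(\lim_{j\to\infty}\frac{\chi_j}{j}\Big)\cdot\Big(\lim_{\alpha\to\infty}\frac{f_k(\alpha)}{\alpha}\Big)=-\frac14\qquad\text{for every }k\ge1.
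$$

## 7 Conclusions

We have obtained the many-arm limit of the moment exponents, Eq. (2), and of the multifractal spectrum, Eq. (19), for random walk absorbers in three dimensions. The limit is as asymmetric as possible: it is flat to the left of the typical exponent and has an explicit, asymptotically linear wing to the right. For any number of arms, including the linear chain of [2,3], Eq. (20) fixes the slope of that wing. All these quantities are determined by the single decay rate $\sigma$.

Several questions remain. We have characterized $\sigma$ but not evaluated it. The exponents at finite $k$ are not obtained in closed form, and the endpoint $n=n_c$ is undecided. Our negative moments refer to the field on a small sphere, rather than its value at one point. The method relies on the independence and the Markov property of the arms, so it does not cover self-avoiding absorbers.
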